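# Limits of step-reinforced random walks: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin proved that the step-reinforced skeletons of a Lévy process converge when $p\beta<1$, where $p$ is the memory parameter and $\beta$ is the Blumenthal–Getoor index. We replace this hypothesis by an exact integral test, and show that subtracting one random multiple of $t^p$ gives convergence in every case. More generally, for arbitrary triangular arrays with i.i.d. rows and every $p\in(0,1)$, we give necessary and sufficient conditions for convergence in the Skorokhod topology and determine all possible limits.

## 1. Introduction

Fix $p\in(0,1)$ and put $\rho=1/p$. For each $n$, let $X_{n,1},X_{n,2},\dots$ be i.i.d. copies of a random vector $X_n\in\mathbb R^d$. Independently, let $\varepsilon_2,\varepsilon_3,\dots$ be i.i.d. Bernoulli$(p)$, and set $\varepsilon_1=0$. If $\varepsilon_k=0$, put $\hat X_{n,k}=X_{n,k}$. Otherwise let $\hat X_{n,k}$ repeat one of $\hat X_{n,1},\dots,\hat X_{n,k-1}$, chosen uniformly. We use the same coins and choices for all $n$. For $0\le t\le1$, set
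$$S_n(t)=\sum_{k\le nt}X_{n,k},\qquad \hat S_n(t)=\sum_{k\le nt}\hat X_{n,k}=\sum_{j\le n}N_j(\lfloor nt\rfloor)X_{n,j}.$$
Here $N_j(k)$, the size of *cluster* $j$, counts the uses of $X_{n,j}$ among the first $k$ reinforced steps. "Convergence in $D$" means convergence in law in the Skorokhod $J_1$ topology on $[0,1]$. Pairs are viewed as $\mathbb R^{2d}$-valued paths.

### Previous results

Let $\xi$ be a Lévy process with $Ee^{i\theta\cdot\xi(t)}=e^{-t\Psi(\theta)}$, Gaussian covariance $Q$ and Lévy measure $\Lambda$. Let $\beta''\le\beta$ be its lower and upper Blumenthal–Getoor indices, with $\beta=2$ if $Q\ne0$.

For the skeleton $X_n=\xi(1/n)$, Bertoin [1, Theorem 3.1] proved that $\hat S_n$ converges in finite-dimensional distributions to a *noise reinforced Lévy process* $\hat\xi$ if $p\beta<1$. He also showed that convergence fails if $p\beta''>1$. Within the range $p\beta<1$, Rosales-Ortiz [2] constructed a càdlàg version of $\hat\xi$ and strengthened the theorem to weak convergence of the pair $(S_n,\hat S_n)$.

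For rescalings of a fixed step law, the following is known.

- Steps with finite variance are treated by Bertoin [3] and Bertenghi–Rosales-Ortiz [4]. Bertenghi [8] obtained Gaussian fluctuations for $p>1/2$.
- Businger [5] treated isotropic stable steps.
- Bertoin [6] determined scaling exponents under tail and moment assumptions.
- Hu and Dong [7] proved convergence at a fixed time for steps attracted to a symmetric $\alpha$-stable law with $\alpha p<1$.

These results give sufficient conditions for particular arrays. To my knowledge, neither an exact criterion nor a classification of the limits was known.

### New results

Put $\ell_n(r)=\log^+\min(1/r,\sqrt n)$ and $\ell(r)=\log^+(1/r)$. Define the increasing functions
$$w_n(r)=\begin{cases}(r\wedge1)^2,&p<1/2,\\ (r\wedge1)^2(1+\ell_n(r)),&p=1/2,\\ (r\wedge1)^{\rho},&p>1/2.\end{cases}$$
Define $w$ in the same way with $\ell$ in place of $\ell_n$, and $w(0)=0$. For vectors, write $w_n(x)=w_n(|x|)$ and $w(x)=w(|x|)$. Call $\Psi$ **reinforceable** if
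$$p<1/2,\qquad\text{or}\qquad Q=0\ \text{ and }\ \int w\,d\Lambda<\infty.$$

Let $U$ be uniform on $[0,1]$, $\varepsilon$ Bernoulli$(p)$, and $\mathcal Y$ a rate-one Yule process started from $1$, all independent. Put
$$Y(t)=(1-\varepsilon)\mathbf 1_{U\le t}\,\mathcal Y(p\log(t/U)).$$
This is the Yule–Simon process of [1], set to zero with probability $p$. Note that $EY(t)=t$. Given finitely many $t_l\in[0,1]$ and $\theta_l,\theta_l'\in\mathbb R^d$, write
$$u=\sum_l\big(Y(t_l)\theta_l+\mathbf 1_{U\le t_l}\theta_l'\big),\qquad \vartheta=\sum_l t_l^p\theta_l.$$

**Theorem 1 (Lévy processes).** Let $X_n=\xi(1/n)$.

**(a)** If $\Psi$ is reinforceable, then $(S_n,\hat S_n)$ converges in $D$ and in finite-dimensional distributions to a pair $(\xi,\hat\xi)$ with
$$E\exp\Big(i\sum_l\big(\theta_l\cdot\hat\xi(t_l)+\theta_l'\cdot\xi(t_l)\big)\Big)=e^{-E\Psi(u)}.\tag{1}$$

**(b)** Otherwise, $\sup_{c\in\mathbb R^d}P(|\hat S_n(1)-c|\le R)\to0$ for every $R$.

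**(c)** In all cases, $\hat S_n^\circ(t)=\hat S_n(t)-t^p\hat S_n(1)$ converges in $D$, jointly with $S_n$. The limit is given by (1) with $Y(t)$ replaced by $Y(t)-t^pY(1)$. This holds for every array with $S_n(1)\Rightarrow\xi(1)$.

Both (a) and (b) occur at $p\beta=1$. Take $Q=0$ and $\Lambda(dx)=x^{-1-\rho}\log^{-a}(e/x)\,dx$ on $(0,1)$. For $p>1/2$ the walks converge exactly when $a>1$. For $p=1/2$ this is a Lévy measure when $a>1$, and the walks converge exactly when $a>2$.

For a general array, put $\Lambda_n=nP(X_n\in\cdot)$ and $\bar x=x/|x|$. Consider three conditions.

- **(C1)** $S_n(1)\Rightarrow\xi(1)$ for some Lévy process $\xi$.
- **(C2)** The matrices $\int xx^T\ell_n(|x|)\,\Lambda_n(dx)$ converge to a finite matrix $A_*$.
- **(C3)** $n^pX_n$ converges in law to some $\pi$, and the measures $\sigma_n=\int w(x)\delta_{\bar x}\,\Lambda_n(dx)$ on the unit sphere converge weakly to a finite measure $\sigma_*$.

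To describe the limits, put $h(y)=1-e^{iy}+iy$ and $\kappa=(1-p)\Gamma(1+\rho)$. Suppose $p>1/2$. For a finite measure $\sigma$ on the sphere, let $Z_\sigma$ be the strictly $\rho$-stable vector with
$$Ee^{i\theta\cdot Z_\sigma}=\exp\Big(-\kappa\rho\int\sigma(dv)\int_0^\infty h(y\,\theta\cdot v)\,y^{-\rho-1}dy\Big).$$
For a centred law $\pi$ with finite $\rho$-th moment, let
$$L_\pi=\sum_j\gamma_jX_j',\qquad \gamma_j=\lim_n n^{-p}N_j(n),$$
where the $X_j'$ are i.i.d. with law $\pi$ and independent of the clusters. Section 3 shows that this is well defined.

**Theorem 2 (arbitrary arrays).** The following are equivalent.

**(i)** The finite-dimensional distributions of $\hat S_n$ converge.

**(ii)** $(S_n,\hat S_n)$ converges in $D$.

**(iii)** (C1) holds, together with (C2) if $p=1/2$, and with (C3) if $p>1/2$.

In that case $\Psi$ is reinforceable, and the limit is
$$\big(\xi(t),\ \hat\xi(t)+t^pW\big)_{0\le t\le1},$$
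where $W$ is independent of $(\xi,\hat\xi)$ and is as follows.

- If $p<1/2$, then $W=0$.
- If $p=1/2$, then $W\sim\mathcal N(0,2A)$, where $A=A_*-\int xx^T\ell(|x|)\Lambda(dx)$ is positive semidefinite.
- If $p>1/2$, then $W=Z_\sigma+L_\pi$, with independent summands. The law $\pi$ is centred with finite $\rho$-th moment, and
$$\sigma=\sigma_*-\int w(x)\delta_{\bar x}\,\Lambda(dx)-\int|x|^\rho\delta_{\bar x}\,\pi(dx)\ \ge0.$$

Every such parameter, namely $\Psi$, $(\Psi,A)$ or $(\Psi,\sigma,\pi)$, arises from some array. Distinct parameters give distinct laws of the process $\hat\xi(t)+t^pW$.

For $p>1/2$, the three terms $\hat\xi$, $Z_\sigma$ and $L_\pi$ come from clusters of size of order $1$, of intermediate size, and of size of order $n^p$, respectively.

Here are two consequences for a fixed step law $X$ and $p>1/2$.

- Taking $X_n=n^{-p}X$, the rescaled reinforced walk converges if and only if $E|X|^{1/p}<\infty$ and $EX=0$.
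- The law $P(X=\pm2^k)=c2^{-k\rho}$, $k\ge1$, lies in no classical domain of attraction. Yet $X_n=(n\log n)^{-p}X$ satisfies (iii) with $\Psi=0$, $\pi=\delta_0$ and $\sigma\neq0$. So its reinforced walk has a nondegenerate stable limit.

The proofs use the cluster representation and the law of large numbers (F3) from [1], Simon's recursion [11], and the martingale normalisation familiar from the elephant random walk [9, 4]. Lemma 10 uses the Yule embedding, as in [3, 5], and a fixed-point equation of the kind studied for the elephant walk in [10].

## 2. Notation and quoted results

Constants $c,C>0$ do not depend on $n$ or on the cutoff $K$ used below. All arguments remain valid when $n$ runs through a subsequence. Let $\varphi_n$ be the characteristic function of $X_n$, and put $\psi_n=n(1-\varphi_n)$ and $\chi(x)=x/(1\vee|x|)$.

**(F1) Classical arrays** ([12, §VII.2], [14, Ch. 15]). Every limit law of $S_n(1)$ is infinitely divisible. Condition (C1) is equivalent to $\psi_n\to\Psi$ locally uniformly. It is also equivalent to
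$$\int\chi\,d\Lambda_n\to b,\qquad \int\chi\chi^Td\Lambda_n\to Q+\int\chi\chi^Td\Lambda,\qquad \int f\,d\Lambda_n\to\int f\,d\Lambda$$
for all bounded continuous $f$ vanishing near $0$, where $b$ is the drift of $\xi$ relative to $\chi$. Hence $S_n(1)$ is tight if and only if
$$\sup_n\Big(\Big|\int\chi\,d\Lambda_n\Big|+\int|\chi|^2d\Lambda_n\Big)<\infty,\qquad \lim_{R\to\infty}\sup_n\Lambda_n(|x|>R)=0.\tag{2}$$
Under (2), we have
$$\Big|\psi_n(\theta)-\int h(\theta\cdot\chi)\,d\Lambda_n\Big|\le C(1+|\theta|),\qquad|\psi_n(\theta)|\le C(1+|\theta|^2).\tag{3}$$

**(F2) Esseen's inequality** [13]. For independent vectors $Z_j$ with symmetrisations $Z_j^s$,
$$\sup_cP\Big(\Big|\sum_jZ_j-c\Big|\le R\Big)\le C_{R,d}\Big(\sum_jE(|Z_j^s|^2\wedge1)\Big)^{-1/2}.$$
For $d>1$, apply the scalar inequality to the best coordinate.

**(F3) Empirical law of the clusters** [1, Proposition 3.3]. For bounded $J_1$-continuous $F$,
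$$\frac1n\sum_{j\le n}F\big(N_j(\lfloor n\,\cdot\rfloor)\big)\to EF(Y)\quad\text{in probability}.$$
Since $Y$ has no fixed discontinuities, this extends to bounded functions of finitely many coordinates.

**(F4) Martingale tightness** [12, Theorem VI.4.13]. A sequence of square-integrable vector martingales started at $0$ is $J_1$-tight if the traces of their predictable brackets are $C$-tight, that is, tight with continuous limit points.

We also use the convex increasing function $\Phi(r)=r^2/(1+r)$. It satisfies
$$\tfrac12(r\wedge r^2)\le\Phi(r)\le r\wedge r^2,\qquad r\Phi'(r)\le2\Phi(r),\qquad \Phi(\lambda r)\le\lambda^2\Phi(r)\quad(\lambda\ge1).$$
In particular $\Phi(r+s)\le4\Phi(r)+4\Phi(s)$. Also $|h(y)|+|yh'(y)|\le C\Phi(|y|)$.

## 3. Cluster estimates

Write $N_j=N_j(n)$, $T_n(y)=\#\{j:N_j>y\}$ and $\tau(y)=P(Y(1)>y)$. For integers $m\ge0$,
$$\tau(m)=(1-p)\int_0^1(1-s^p)^m\,ds=(1-p)\prod_{i=1}^m\frac i{i+\rho}.$$
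So $\tau(m)\le1/(m+1)$, and $\tau(y)\sim\kappa y^{-\rho}$ as $y\to\infty$.

**Lemma 1.** For all $n\ge1$ and $y\ge0$,
$$|ET_n(y)-n\tau(y)|\le1,\qquad ET_n(y)\le\frac{n\tau(y)}{1-p}\le Cn(1\vee y)^{-\rho}.\tag{4}$$
For every increasing $f:\mathbb N_0\to[0,1]$,
$$\operatorname{Var}\sum_{j\le n}f(N_j)\le E\sum_{j\le n}f(N_j).\tag{5}$$

*Proof.* It suffices to prove (4) for integers $y=m$. It holds for $m=0$, since $ET_n(0)=p+(1-p)n$. It holds for $m\ge n$, since then $T_n(m)=0$. For $1\le m\le n$,
$$ET_{n+1}(m)=\Big(1-\frac{pm}n\Big)ET_n(m)+\frac{pm}nET_n(m-1).$$
The array $n\tau(m)$ satisfies the same recursion. The right side is a convex combination, so (4) follows by induction on $n$.

Given the past at time $k\ge1$, cluster $j$ grows by one with probability $q_j(N_j(k))$. Here $q_j(m)$ equals $pm/k$ if $j\le k$, equals $1-p$ if $j=k+1$, and is $0$ otherwise. Put $\Delta f(m)=f(m+1)-f(m)$ and $P_jf=f+q_j\Delta f$ on $\{0,\dots,k\}$. If $f$ is increasing then so is $P_jf$, because $f(m)\le P_jf(m)\le f(m+1)$.

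Two clusters never grow at the same step. So for $i\ne j$ and increasing $f,g$,
$$E\big[f(N_i(k+1))\,g(N_j(k+1))\mid\text{past}\big]=P_if\,P_jg-q_iq_j\,\Delta f\,\Delta g\le P_if\,P_jg,$$
where the functions are evaluated at $N_i(k)$ and $N_j(k)$. Iterating down to the deterministic state at time $1$ gives $\operatorname{Cov}(f(N_i),g(N_j))\le0$. This proves (5). ∎

Put $a_0=0$ and $a_k=\Gamma(k+p)/\Gamma(k)$. Then $a_{k+1}=(1+p/k)a_k$ for $k\geq1$, and $a_k=k^p+O(k^{p-1})$. Hence
$$|a_{\lfloor nt\rfloor}-t^pa_n|\le C\qquad(0\le t\le1).\tag{6}$$
For $k\ge j$, the step $k\to k+1$ multiplies the conditional mean of $N_j(k)(N_j(k)+1)\cdots(N_j(k)+r-1)$ by $1+rp/k$. Therefore
$$EN_j(k)^r\le C(k/j)^{rp}\qquad(r=1,2,3).\tag{7}$$
Also $(N_j(k)/a_k)_{k\ge j}$ is a nonnegative martingale, so $\gamma_j$ exists almost surely.

Let $p>1/2$. By Fatou's lemma, (4) and (7), we have $E\#\{j:\gamma_j>y\}\le Cy^{-\rho}$ and $E\gamma_j^2\le Cj^{-2p}$. Thus $E\sum_j\Phi(r\gamma_j)\le C(r^\rho\wedge r^2)$. If $\pi$ is centred with finite $\rho$-th moment, the three-series theorem, applied given $(\gamma_j)$, shows that $L_\pi$ converges almost surely. Writing $\hat\pi$ for the characteristic function of $\pi$, we also get
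$$E\sum_j|1-\hat\pi(\gamma_j\theta)|\le C\int\big((|\theta||x|)^\rho\wedge(|\theta||x|)^2\big)\,\pi(dx).\tag{8}$$
The right side is at most $C|\theta|^\rho$, and is $o(|\theta|^\rho)$ as $\theta\to0$.

**Lemma 2.** For $t\in[0,1]$,
$$\lim_{K\to\infty}\sup_n\frac1nE\sum_{j:N_j>K}\big(N_j(\lfloor nt\rfloor)-t^pN_j\big)^2=0.$$
Moreover $E(Y(t)-t^pY(1))^2<\infty$.

*Proof.* Let $k=\lfloor nt\rfloor$. We claim that
$$E(N_j(k)-t^pN_j)^2\le C(n/j)^p\qquad(j\le n).\tag{9}$$
For $j>k$, the left side is bounded by (7). Suppose $j\le k$. The increment of $N_j(i)/a_i$ from $i$ to $i+1$ has variance at most $pEN_j(i)/(ia_{i+1}^2)\le Cj^{-p}i^{-1-p}$. Summing over $i\ge k$ gives
$$E(N_j(k)-a_kN_j/a_n)^2\le C(k/j)^p.$$
By (6) and (7), replacing $a_k/a_n$ with $t^p$ causes an error bounded in $L^2$. This proves (9).

By (9), the indices $j\le\eta n$ contribute at most $C\eta^{1-p}$ to the expression in the lemma. For $j>\eta n$, the summand is at most $N_j^3/K$, so these indices contribute at most $C\eta^{-3p}/K$. Let $K\to\infty$, then $\eta\to0$.

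The last assertion follows from (9), (F3) and truncation. ∎

Define
$$H_n(r)=\frac1nE\sum_j\Phi(rN_j),\qquad V_n(r)=\frac1nE\sum_j(r^2N_j^2\wedge1),\qquad G_n(r)=\int_0^n\frac{\Phi(ry)}{(1\vee y)^{\rho}}\frac{dy}y,$$
and $G=G_\infty$. Note that $V_n\le2H_n$, and that $H_n(r)\le r$ because $\sum_jN_j=n$.

**Lemma 3.** On $[0,1]$ we have $H_n\le CG_n\le C'w_n$ and $cw\le G\le Cw$. On $[0,\infty)$ we have $w_n\le C(V_n+1/n)$.

*Proof.* By (4),
$$H_n(r)=\frac1n\int_0^nr\Phi'(ry)\,ET_n(y)\,dy\le CG_n(r).$$
The bounds on $G_n$ and $G$ follow by splitting the integral at $y=1$ and $y=1/r$.

By (4), there is $c_0>0$ such that $ET_n(y)\ge cn(1\vee y)^{-\rho}$ for $y<1\vee c_0n^p$. With $y_0=\min(1/r,1\vee c_0n^p)$, this gives
$$V_n(r)=\frac{2r^2}n\int_0^{1/r}y\,ET_n(y)\,dy\ge cr^2\int_0^{y_0}y(1\vee y)^{-\rho}dy.$$
The right side is at least $c'w_n(r)$, except possibly when $p>1/2$ and $y_0<1/r$. In that case $r<1/(c_0n^p)$, so $w_n(r)\le C/n$. ∎

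The next lemma handles the clusters of intermediate size. For fixed $\vartheta$, put
$$I_a^b(x)=\kappa\rho\int_a^bh(y\,\vartheta\cdot x)\,y^{-\rho-1}dy.$$

**Lemma 4.** Let $p\ge1/2$. There are numbers $\epsilon_K\to0$ such that, whenever $1\le K\le M:=n^p/K$ and $|x|\le1$,
$$E\Big|\frac1n\sum_{j:K<N_j\le M}h(N_j\,\vartheta\cdot x)-I_K^M(x)\Big|\le\epsilon_K\,w_n(x).$$

*Proof.* Put $e(y)=T_n(y)/n-\kappa y^{-\rho}$. For $K\le y\le M$ we have $1/n\le K^{-\rho}y^{-\rho}$. So Lemma 1 gives
$$E|e(y)|\le|\tau(y)-\kappa y^{-\rho}|+\frac1n+C\sqrt{y^{-\rho}/n}\le\epsilon_K'\,y^{-\rho},$$
with $\epsilon_K'\to0$. Let $f(y)=h(y\,\vartheta\cdot x)$. By integration by parts, the difference in the lemma equals
$$f(K)e(K)-f(M)e(M)+\int_K^Mf'(y)e(y)\,dy.$$
Since $1<\rho\le2$, we have $|f(y)|+y|f'(y)|\le C\Phi(y|x|)\le Cy^\rho|x|^\rho$. The expected modulus is therefore at most $C\epsilon_K'(|x|^\rho+G_n(|x|))$. Apply Lemma 3. ∎

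## 4. Tightness

**Lemma 5.** If $S_n(1)$ is tight, then $(S_n,\hat S_n^\circ)$ is tight in $D$, and its limit points have no fixed discontinuities. If $\hat S_n(1)$ is also tight, the same holds for $(S_n,\hat S_n)$.

*Proof.* The second statement follows from the first, because $t\mapsto t^p\hat S_n(1)$ is then $C$-tight.

Replacing $X_n$ by $X_n\mathbf 1_{|X_n|\le R}$ changes the walks with probability at most $\Lambda_n(|x|>R)$. By (2), centring the truncated steps changes the walks by deterministic $C$-tight functions. So we may assume $EX_n=0$ and $E|X_n|^2\le C/n$.

Let $s_k=\hat S_n(k/n)$. The conditional mean of $\hat X_{n,k+1}$ given the past is $ps_k/k$. Hence $m_k=s_k/a_k$, $k\ge1$, is a martingale, with
$$m_{k+1}-m_k=\frac{\hat X_{n,k+1}-ps_k/k}{a_{k+1}}.$$
Set $m_0=0$. Each $\hat X_{n,k}$ has the law of $X_n$, so $E|m_k-m_{k-1}|^2\le Cn^{-1}k^{-2p}$. Put
$$B_n(t)=a_{\lfloor nt\rfloor}(m_{\lfloor nt\rfloor}-m_n).$$
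By (6), $\sup_t|\hat S_n^\circ(t)-B_n(t)|\le C|m_n|$, which tends to $0$ in $L^2$. It remains to treat $(S_n,B_n)$.

For $1\le q\le n$, Doob's inequality gives
$$E\max_{q\le k\le 2q\wedge n}|B_n(k/n)|^2\le\frac Cn\sum_{i=q}^n(q/i)^{2p}\le\frac Cn\sum_{i=q}^n(q/i)^{p}\le C(q/n)^p.$$
Summing over dyadic $q\le\eta n$ yields
$$E\sup_{t\le\eta}|B_n(t)|^2\le C\eta^p.\tag{10}$$

Fix $\eta>0$ and put $\mathcal M_n(t)=a_n(m_{\lfloor n(t\vee\eta)\rfloor}-m_{\lfloor n\eta\rfloor})$. The pair $(S_n,\mathcal M_n)$ is a martingale. We have
$$E\big[|\hat X_{n,k+1}|^2\mid\text{past}\big]=(1-p)E|X_n|^2+\frac pk\sum_{i\le k}|\hat X_{n,i}|^2.$$
So each step increases the trace of the bracket of the pair by at most
$$\frac{C_\eta}{n}\Big(1+\sum_{i\le n}|\hat X_{n,i}|^2\Big).$$
The last sum is bounded in $L^1$, so the brackets are $C$-tight. By Doob's inequality, the squared oscillation of the pair on a fixed interval of length $\delta$ has mean at most $C_\eta(\delta+1/n)$. This excludes jumps accumulating at any fixed time, including $t=1$. By (F4), $(S_n,\mathcal M_n)$ is tight in $D$.

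Finally,
$$B_n(t\vee\eta)=\frac{a_{\lfloor n(t\vee\eta)\rfloor}}{a_n}\big(\mathcal M_n(t)-\mathcal M_n(1)\big),$$
and the prefactor converges uniformly to the continuous function $(t\vee\eta)^p$. So $(S_n,B_n(\cdot\vee\eta))$ has the required properties. By (10), it approximates $(S_n,B_n)$ in supremum norm in probability as $\eta\to0$, uniformly in $n$. ∎

## 5. Sufficiency

Condition (iii) implies
$$\sup_n\int w_n\,d\Lambda_n<\infty.\tag{11}$$
To see this, use (2), together with the trace in (C2) or the total mass in (C3).

**Lemma 6.** Let $p\ge1/2$, and assume (C1) and (11). Then
$$\lim_{\delta\to0}\limsup_n\int_{|x|\le\delta}|x|^2\,d\Lambda_n=0.\tag{12}$$
Consequently $\int f\,d\Lambda_n\to\int f\,d\Lambda$ for every continuous $f$ with $|f|\le C|\chi|^2$, and $\Psi$ is reinforceable. Under (iii), the parameters $A,\sigma,\pi$ have the positivity, centring and moment properties stated in Theorem 2.

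*Proof.* For $r\le\delta\le1$ we have $r^2\le w_n(r)\,\delta^2/w_n(\delta)$. Also $\delta^2/w(\delta)\to0$ as $\delta\to0$. This gives (12), and the convergence of the integrals follows from (F1). Taking $f=|\chi|^2$ shows that $Q=0$. For large $n$, $w_n=w$ on $[\delta,\infty)$, so (11) and the portmanteau theorem give $\int w\,d\Lambda<\infty$.

The same argument, applied to $(\theta\cdot x)^2\ell_n(|x|)$, gives $A\ge0$.

Let $p>1/2$, and let $g\ge0$ be continuous on the sphere. The sets $\{|x|>\delta\}$ and $\{|x|<Rn^{-p}\}$ are eventually disjoint. Applying the portmanteau theorem on each gives
$$\int g\,d\sigma_*\ge\int_{|x|>\delta}w(x)g(\bar x)\,\Lambda(dx)+\int_{|x|<R}|x|^\rho g(\bar x)\,\pi(dx).$$
So $\pi$ has finite $\rho$-th moment and $\sigma\ge0$. Moreover,
$$n^p\chi(X_n)\Rightarrow\pi,\qquad E|n^p\chi(X_n)|^\rho=\int w\,d\Lambda_n\le C.\tag{13}$$
By (2), $E\,n^p\chi(X_n)=O(n^{p-1})$. Uniform integrability shows that $\pi$ is centred. ∎

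**Proposition 7.** Under (iii),
$$E\exp\Big(i\sum_l\big(\theta_l\cdot\hat S_n(t_l)+\theta_l'\cdot S_n(t_l)\big)\Big)\longrightarrow e^{-E\Psi(u)}\,Ee^{i\vartheta\cdot W}.\tag{14}$$
If $\vartheta=0$, the left side tends to $e^{-E\Psi(u)}$ under (C1) alone.

*Proof.* We first check that $E|\Psi(u)|<\infty$. If $\vartheta=0$, then $E|u|^2<\infty$ by Lemma 2. The same holds if $p<1/2$, since then $EY(1)^2<\infty$. In the remaining case $Q=0$, so
$$|\Psi(\theta)|\le C\Big(1+|\theta|+\int_{|x|\le1}\Phi(|\theta||x|)\,\Lambda(dx)\Big).$$
Now use $|u|\le C(1+Y(1))$, and $E\Phi(r(1+Y(1)))\le CG(r)\le C'w(r)$ for $r\le1$.

Put $u_j=\sum_l\big(N_j(\lfloor nt_l\rfloor)\theta_l+\mathbf 1_{j\le nt_l}\theta_l'\big)$. Conditioning on the clusters shows that the left side of (14) equals $E\prod_{j\le n}\varphi_n(u_j)$.

Let $K\to\infty$ along values with $P(\gamma_j=1/K)=0$ for all $j$, and put $M=n^p/K$. Write $\alpha_{n,K}\approx\alpha'_{n,K}$ if
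$$\lim_K\limsup_nE\big(|\alpha_{n,K}-\alpha'_{n,K}|\wedge1\big)=0.$$
We use the following elementary bounds, valid for $|z_j|\le1$:
$$\Big|1-\prod z_j\Big|\le\sum|1-z_j|,\qquad\Big|\prod z_j-e^{-\sum(1-z_j)}\Big|\le\sum|1-z_j|^2.\tag{15}$$

*Step 1: small clusters.* For fixed $K$, the vectors $u_j$ with $N_j\le K$ lie in a fixed finite set. We have
$$\frac1n\sum_{j\le n:\,N_j\le K}\Psi(u_j)\to E[\Psi(u);\,Y(1)\le K]\quad\text{in probability}.$$
For the indices with $\varepsilon_j=0$, this follows from (F3), because $j\le nt$ is then equivalent to $N_j(\lfloor nt\rfloor)\ge1$. For the other indices it is the ordinary law of large numbers. Since $\psi_n\to\Psi$, (15) gives
$$\prod_{N_j\le K}\varphi_n(u_j)\approx e^{-E\Psi(u)}.$$

*Step 2: the other clusters grow like $t^p$.* Put $r_j=u_j-N_j\vartheta$ and $\Delta=\sum_{N_j>K}r_j\cdot X_{n,j}$. Let $E_*$ denote expectation given the clusters. By (15) and (3),
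$$\Big|\prod_{N_j>K}\varphi_n(u_j)-\prod_{N_j>K}\varphi_n(N_j\vartheta)\Big|^2\le E_*|e^{i\Delta}-1|^2\le2|1-E_*e^{i\Delta}|\le\frac Cn\sum_{N_j>K}(1+|r_j|^2).$$
By (4) and Lemma 2, the right side is $\approx0$. This finishes the case $\vartheta=0$.

If $p<1/2$, then (3) and (4) give
$$E\Big|1-\prod_{N_j>K}\varphi_n(N_j\vartheta)\Big|\le\frac CnE\sum_{N_j>K}N_j^2\le CK^{2-\rho},$$
which finishes that case too. From now on, $p\ge1/2$.

*Step 3: intermediate clusters.* By (3) and (11), for $y\ge1$,
$$|\psi_n(y\vartheta)|\le Cy+C\int\Phi(y|\chi|)\,d\Lambda_n\le C'y^\rho.$$
So $|1-\varphi_n(N_j\vartheta)|\le CK^{-\rho}$ when $N_j\le M$. Also, by Lemma 3,
$$E\sum_j|1-\varphi_n(N_j\vartheta)|\le C+C\int H_n(|\chi|)\,d\Lambda_n\le C'.$$
Hence (15) allows us to replace the product over $K<N_j\le M$ by the exponential of $-\frac1n\sum_{K<N_j\le M}\psi_n(N_j\vartheta)$.

Next apply the first bound in (3). The resulting error has mean at most $\frac CnE\sum_{N_j>K}N_j\le CK^{1-\rho}$. Then integrate Lemma 4 against $\Lambda_n$, using (11). All the exponents involved have nonnegative real part, so
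$$\prod_{K<N_j\le M}\varphi_n(N_j\vartheta)\approx e^{-\mathcal I_{n,K}},\qquad \mathcal I_{n,K}=\int I_K^M(\chi(x))\,\Lambda_n(dx).$$

Suppose $p>1/2$. A change of variables gives
$$I_K^M(x)=|x|^\rho I_0^\infty(\bar x)-I_0^K(x)-\tfrac1nI_{1/K}^\infty(n^px).$$
These functions are continuous, with $|I_0^K(x)|\le C_K|x|^2$ and $|I_{1/K}^\infty(x)|\le C_K|x|$. Applying (C3), Lemma 6 and (13) to the three terms respectively, we get
$$\lim_n\mathcal I_{n,K}=\int I_0^\infty\,d\sigma_*-\int I_0^K(\chi)\,d\Lambda-\int I_{1/K}^\infty\,d\pi.$$
Since $|I_a^b(x)|\le C|x|^\rho$ for all $a,b$, this tends to $\int I_0^\infty\,d\sigma$ as $K\to\infty$. So the intermediate product is $\approx Ee^{i\vartheta\cdot Z_\sigma}$.

Suppose $p=1/2$, so that $\kappa\rho=2$. For $|x|\le1$, put $k_x(y)=\frac12(y\,\vartheta\cdot x)^2\mathbf 1_{y|x|\le1}$. Then
$$2\int_1^{\sqrt n}k_x(y)\,y^{-3}dy=(\vartheta\cdot x)^2\ell_n(|x|),\qquad\int_0^\infty|h(y\,\vartheta\cdot x)-k_x(y)|\,y^{-3}dy\le C|x|^2.$$
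The ranges $[1,K]$ and $[M,\sqrt n]$ contribute at most $C|x|^2\log K$ to the first integral. So the function
$$I_K^M(x)-(\vartheta\cdot x)^2\ell_n(|x|)$$
is bounded in modulus by $C_K|x|^2$. As $n\to\infty$, it converges to $I_K^\infty(x)-(\vartheta\cdot x)^2\ell(|x|)$, uniformly on $\delta\le|x|\le1$. By (C2) and Lemma 6,
$$\lim_n\mathcal I_{n,K}=\vartheta^TA\vartheta+\int I_K^\infty(\chi)\,d\Lambda.$$
The last integrand is dominated by $CG(|\chi|)\le C'w$, so the integral tends to $0$ as $K\to\infty$. The intermediate product is thus $\approx e^{-\vartheta^TA\vartheta}$.

*Step 4: the largest clusters.* Suppose $p=1/2$. For $0<\delta\le1$, Markov's inequality and (11) give
$$P(\sqrt n|X_n|>\delta)\le \frac{C}{n\,w_n(\delta/\sqrt n)}\to0.$$
By (4), for fixed $K$ both $T_n(M)$ and $\max_jN_j/\sqrt n$ are tight. So $\prod_{N_j>M}\varphi_n(N_j\vartheta)\to1$ in probability.

Suppose $p>1/2$. By (7), the probability that some $j>j_0$ has $N_j>M$ or $\gamma_j>1/K$ is at most $CK^2\sum_{j>j_0}j^{-2p}$. This tends to $0$ as $j_0\to\infty$. Also $n^{-p}N_j\to\gamma_j$ almost surely, and $\varphi_n(n^p\,\cdot)\to\hat\pi$ locally uniformly. Hence
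$$\prod_{N_j>M}\varphi_n(N_j\vartheta)\to\prod_{\gamma_j>1/K}\hat\pi(\gamma_j\vartheta)\quad\text{in probability}.$$
By (8), as $K\to\infty$ the right side tends to $\prod_j\hat\pi(\gamma_j\vartheta)$, whose mean is $Ee^{i\vartheta\cdot L_\pi}$.

All the products are bounded by $1$, and the limits in Steps 1 and 3 are deterministic. Multiplying and taking expectations proves (14). ∎

Proposition 7 and Lemma 5 show that (iii) implies (i) and (ii), with the limit described by (14).

They also prove **Theorem 1(c)**. Indeed, a linear combination of values of $\hat S_n^\circ$ is a linear combination of values of $\hat S_n$ with $\vartheta=0$.

## 6. The tightness criterion

Let $X_n^s$ be the difference of two independent copies of $X_n$, and put $\Lambda_n^s=nP(X_n^s\in\cdot)$.

**Lemma 8.** If $\int w_n\,d\Lambda_n^s\to\infty$, then $\sup_cP(|\hat S_n(1)-c|\le R)\to0$ for every $R$.

*Proof.* Put $f_n(m)=E(m^2|X_n^s|^2\wedge1)$ and $\mathcal V_n=\sum_jf_n(N_j)$. By Lemma 3,
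$$E\mathcal V_n=\int V_n(|x|)\,\Lambda_n^s(dx)\ge c\int w_n\,d\Lambda_n^s-1\to\infty.$$
By (5) and Chebyshev's inequality, $\mathcal V_n\to\infty$ in probability. Applying (F2) given the clusters bounds the supremum by $E(1\wedge C_{R,d}\mathcal V_n^{-1/2})$, which tends to $0$. ∎

**Proposition 9.** The sequence $\hat S_n(1)$ is tight if and only if (2) and (11) hold. In that case every subsequence has a further subsequence satisfying (iii).

*Proof.* Assume (2) and (11). Then $S_n(1)$ is tight. If $p=1/2$, the matrices in (C2) are bounded. If $p>1/2$, the measures $\sigma_n$ have bounded mass, and $n^pX_n$ is tight by the moment bound in (13). So every subsequence has a further subsequence satisfying (iii). By Proposition 7, $\hat S_n(1)$ is tight.

Conversely, suppose $\hat S_n(1)$ is tight. By Lemma 8,
$$\sup_n\int w_n\,d\Lambda_n^s<\infty.\tag{16}$$
The sum $\sum_jN_jX_{n,j}^s$ is a difference of two variables with the law of $\hat S_n(1)$, so it is tight. We have $N_j\ge1$ whenever $\varepsilon_j=0$. Lévy's inequality for symmetric summands, applied given the clusters, therefore yields
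$$1-e^{-(1-p)\Lambda_n^s(|x|>R)}\le P\big(\max_j|N_jX_{n,j}^s|>R\big)\le2P\Big(\Big|\sum_jN_jX_{n,j}^s\Big|>R\Big).$$
Together with (16) and symmetry, this shows that $\Lambda_n^s$ satisfies (2). By the weak symmetrisation inequality, $S_n(1)-c_n$ is tight for some vectors $c_n$.

Put $\tilde X_n=X_n-c_n/n$. This array satisfies (2), so $e_n=E\chi(\tilde X_n)=O(1/n)$. The function $H_n$ is convex and increasing, and $\chi$ is $1$-Lipschitz and bounded by $1$. Jensen's inequality, Lemma 3 and (16) give
$$nEH_n(|\chi(\tilde X_n)-e_n|)\le nEH_n(|X_n^s|\wedge2)\le4nEH_n(|X_n^s|\wedge1)\le C.$$
Also $nH_n(|e_n|)\le n|e_n|\le C$. Hence $nEH_n(|\chi(\tilde X_n)|)\le C$. By Lemma 3 and $V_n\le2H_n$, the array $\tilde X_n$ satisfies (11).

By the first part, $\hat S_n(1)-c_n$ is tight. Thus $(c_n)$ is bounded, and $S_n(1)$ is tight. Repeating the previous paragraph with $c_n=0$ gives (11) for $X_n$. ∎

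## 7. Lévy skeletons and existence of all limits

**Proof of Theorem 1(b).** If $\Psi$ is not reinforceable, then $p\ge1/2$, and $2\operatorname{Re}\Psi$ is not reinforceable either. The array $X_n^s$ satisfies (C1) with this exponent. By Lemma 6, $\int w_n\,d\Lambda_n^s$ has no bounded subsequence. Apply Lemma 8. ∎

**Proof of Theorem 1(a).** Condition (C1) is trivial, so Section 5 settles the case $p<1/2$. Let $p\ge1/2$. We claim that
$$\lim_{\delta\to0}\limsup_n\int_{|x|\le\delta}w\,d\Lambda_n=0.\tag{17}$$

Fix $\eta\in(0,1)$. Since $Q=0$, the process $\xi$ is the sum of its jumps larger than $\eta$, a drift $tb_\eta$, and the compensated sum $\xi^\eta$ of the remaining jumps. For $y>0$, split $\xi^\eta$ at jump size $1/y$. Bounding the smaller jumps in $L^2$ and the larger ones in $L^1$ gives
$$E\Phi(y|\xi^\eta(t)|)\le Ct\int_{|x|\le\eta}\Phi(y|x|)\,\Lambda(dx),$$
with an absolute constant $C$. Integrating in $y$ gives $EG(|\xi^\eta(t)|)\le Ct\int_{|x|\le\eta}G(|x|)\,\Lambda(dx)$.

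Distinguishing whether a jump larger than $\eta$ occurs before time $1/n$, we obtain
$$\int_{|x|\le\delta}G(|x|)\,d\Lambda_n\le\Lambda(|x|>\eta)\,G(\delta)+C\int_{|x|\le\eta}G(|x|)\,d\Lambda+4nG(|b_\eta|/n).$$
On $[0,1]$ we have $G\asymp w$, and $w(r)=o(r)$ at $0$. Letting $n\to\infty$, then $\delta\to0$, then $\eta\to0$ proves (17).

If $p=1/2$, then (17) and (F1) give (C2) with $A=0$. If $p>1/2$, they give $\sigma_n\to\int w(x)\delta_{\bar x}\Lambda(dx)$. In that case $n^pX_n\to0$ in probability, because
$$E\big[|n^pX_n|^\rho;\,|X_n|\le\delta\big]=\int_{|x|\le\delta}w\,d\Lambda_n\qquad(\delta\le1)$$
and $P(|X_n|>\delta)\to0$. So (iii) holds with $W=0$, and Section 5 applies. ∎

In particular, the càdlàg pair $(\xi,\hat\xi)$ exists for every reinforceable $\Psi$. Formula (14) now identifies the limit in Theorem 2 as $(\xi,\hat\xi+t^pW)$, with $W$ independent.

**Every parameter occurs.** For $p<1/2$, take the skeleton. For $p\ge1/2$ and large $n$, put $m=\lfloor\sqrt n\rfloor$ and define the law of $X_n$ by
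$$\Lambda_n=mP(\xi(1/m)\in\cdot)+\nu_n+\big(n-m-\nu_n(\mathbb R^d)\big)P(X_n^0\in\cdot),$$
with the following choices.

- If $p=1/2$, take $\nu_n=0$ and $X_n^0\sim\mathcal N(0,2A/(n\log n))$.
- If $p>1/2$, take $X_n^0=n^{-p}X'$ with $X'\sim\pi$, and
$$\nu_n=\int\big(r^{-\rho}\delta_{rv}+r^{-\rho-1}\delta_{-r^2v}\big)\,\sigma(dv),\qquad r=1/\log n.$$

The integrals in (F1) and (C2), and the measure $\sigma_n$, are linear in $\Lambda_n$. We examine the three terms in turn.

The first term contributes the characteristics of $\xi$ in (F1). By (17), it contributes exactly the $\Lambda$-part of $A_*$ or $\sigma_*$.

The second term has mean zero and second moment $O(r^{2-\rho})$, so it contributes nothing in (F1). It contributes $\sigma+O(r^{\rho-1})$ to $\sigma_n$.

The third term has mass $n(1-o(1))$. It contributes nothing in (F1). This is clear for $p=1/2$. For $p>1/2$, dominated convergence gives $nE|\chi(X_n^0)|^2\to0$, and centring gives
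$$n|E\chi(X_n^0)|\le E\big[|X'|^\rho;\,|X'|>n^p\big]\to0.$$
By dominated convergence again, this term contributes $A$ to $A_*$, or the $\pi$-part to $\sigma_*$. For $p>1/2$ it also forces $n^pX_n\Rightarrow\pi$.

So (iii) holds with the prescribed parameters. ∎

## 8. Uniqueness of the parameters and necessity

**Lemma 10.** Let $p>1/2$. Among centred laws with finite $\rho$-th moment, $\pi$ is determined by the law of $L_\pi$.

*Proof.* By the Cramér–Wold device, we may take $d=1$.

Run the reinforcement at the jump times of an independent Yule process $\mathcal Y$. Each individual then gives birth at rate one. Its child joins its cluster with probability $p$, and otherwise founds a new cluster. The limit $\mathcal E=\lim e^{-t}\mathcal Y(t)$ is standard exponential and independent of $(\gamma_j)$. The size of cluster $j$, multiplied by $e^{-pt}$, tends to $\gamma_j'=\mathcal E^p\gamma_j$. The first cluster is a Yule process of rate $p$, so $\gamma_1'$ is standard exponential.

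For $s\ge0$ and $x\in\mathbb R$, define the characteristic functions
$$\phi(s)=Ee^{is\mathcal E^pL_\pi},\qquad\phi_x(s)=E\Big[e^{isx\gamma_1'}\prod_{j\ge2}\hat\pi(s\gamma_j')\Big].$$
The law of $L_\pi$ determines $\phi$, and $\phi=\int\phi_x\,\pi(dx)$. By (8), as $s\to0$,
$$1-\phi(s)=O(s^\rho),\qquad\phi_x(s)=\frac1{1-isx}+O(s^\rho).\tag{18}$$

The branching property at the first birth gives
$$\phi_x(s)=\int_0^\infty e^{-t}F_x(se^{-pt})\,dt=\rho s^{-\rho}\int_0^sy^{\rho-1}F_x(y)\,dy,\qquad F_x=p\phi_x^2+(1-p)\phi_x\phi.$$
Put $k(s)=(\rho-1)(1-\phi(s))/s$, which is integrable at $0$. Differentiating, we find
$$s\phi_x'=\phi_x\,(\phi_x-1-sk).$$
Thus $\phi_x'$ is $\phi_x$ times a continuous function on $(0,\infty)$. Since $\phi_x\ne0$ near $0$, it never vanishes. Its reciprocal $g_x=1/\phi_x$ solves the linear equation
$$sg'=(1+sk)g-1.$$

The solutions of the homogeneous equation are the multiples of $v(s)=s\exp\int_0^sk$, and $v(s)\sim s$ at $0$. By (18), $g_x(s)=1-isx+o(s)$. So $g_0$ is the unique solution of the form $1+o(s)$, and $g_x=g_0-ixv$. Both $g_0$ and $v$ are determined by $\phi$.

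With $z=g_0/(iv)$, the identity $\phi=\int\phi_x\,\pi(dx)$ becomes
$$\int\frac{\pi(dx)}{z(s)-x}=iv(s)\phi(s).$$
As $s\to0$, $z(s)\sim-i/s$. So $\phi$ determines the Stieltjes transform of $\pi$ on a nonconstant continuous curve in the lower half-plane. By the identity theorem and Stieltjes inversion, it determines $\pi$. ∎

**Lemma 11.** Suppose (iii) holds, and let $\zeta(t)=\hat\xi(t)+t^pW$ be the limit of $\hat S_n$. Then the law of $\zeta$ determines the parameters.

*Proof.* *The Lévy measure.* Let $f\ge0$ be bounded, continuous and zero near $0$. The sum of $f$ over the jumps of a path is $J_1$-continuous, so
$$\sum_jN_jf(X_{n,j})\Rightarrow\sum_tf(\Delta\zeta(t)).$$
The left side has mean $\int f\,d\Lambda_n$. It is at most
$$K\sum_{j\le n}f(X_{n,j})+\sum_{N_j>K}N_jf(X_{n,j}).$$
For fixed $K$, the first term is bounded in $L^2$. The second has mean at most $CK^{1-\rho}$. So the left side is uniformly integrable, and $\int f\,d\Lambda=E\sum_tf(\Delta\zeta(t))$. This determines $\Lambda$.

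*The drift and Gaussian part.* Let $Y^\circ=Y(1/2)-2^{-p}Y(1)$. The vector $\zeta(1/2)-2^{-p}\zeta(1)$ has characteristic function $e^{-E\Psi(Y^\circ\theta)}$. So the continuous function $\theta\mapsto E\Psi(Y^\circ\theta)$ is determined. Since $\Lambda$ is known, so is
$$\tfrac12E[(Y^\circ)^2]\,\theta^TQ\theta-i\,E[Y^\circ]\,b\cdot\theta.$$
Here $EY^\circ=\frac12-2^{-p}\ne0$ and $0<E(Y^\circ)^2<\infty$. This determines $Q$ and $b$, hence $\Psi$.

*The remaining parameters.* The characteristic function of $\hat\xi(1)$ never vanishes, so the law of $W$ is determined. For $p=1/2$ this gives $A$. For $p>1/2$, (8) shows that
$$\lim_{s\downarrow0}s^{-\rho}\big(1-Ee^{is\theta\cdot W}\big)$$
is the characteristic exponent of $Z_\sigma$ at $\theta$. This determines the Lévy measure of $Z_\sigma$, hence $\sigma$. Dividing by the nonvanishing characteristic function of $Z_\sigma$ gives the law of $L_\pi$. Lemma 10 then gives $\pi$. ∎

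**End of the proof of Theorem 2.** Assume (i) or (ii). Then $\hat S_n(1)$ is tight. By Proposition 9, every subsequence has a further subsequence satisfying (iii).

By our assumption and Section 5, the limits of $\hat S_n$ along all these subsequences have the same law. By Lemma 11, they have the same parameters. Hence $\Psi$ is the same along all of them, and so are $A_*$ when $p=1/2$ and $(\sigma_*,\pi)$ when $p>1/2$. Therefore (iii) holds along the full sequence.

The converse implications, the form of the limit and the existence of every parameter were proved in Sections 5 and 7. Since every parameter occurs, Lemma 11 also gives the uniqueness assertion. ∎
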